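\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\newcommand{\pinf}{[\omega]^\omega}
\newcommand{\res}{{\restriction}}
\newcommand{\acl}{\mathfrak a_{\mathrm{closed}}}

\title[$\Pi^1_1$ mad families with $\mathfrak b=\mathfrak s=\aleph_2$]{$\Pi^1_1$ mad families with $\mathfrak b=\mathfrak s=\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that dominating reals and unsplit reals, even taken together, do not rule out coanalytic mad families: It is consistent that $\mathfrak b=\mathfrak s=\aleph_2$, that there is a $\Pi^1_1$ mad family, and that some mad family is a union of $\aleph_1$ closed sets.
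\end{abstract}
\maketitle

Which reals must be added to $L$ before the $\Pi^1_1$ mad families disappear? Friedman and Zdomskyy \cite{frzd} asked whether such a family can exist when $\mathfrak b>\aleph_1$, and Brendle and Khomskii \cite{brkh} showed that it can. Their family is assembled from $\aleph_1$ perfect sets, and this led them to the cardinal $\acl$, the least number of closed subsets of $\pinf$ whose union is a mad family. (Mad families are always infinite here.) A $\Pi^1_1$ mad family can also exist when $\mathfrak s>\aleph_1$; see Fischer and Millhouse \cite{fimi}, who build on Shelah's model of $\mathfrak a<\mathfrak s$ from \cite{sh84}. However, $\mathfrak s=\aleph_1$ in the first model and $\mathfrak b=\aleph_1$ in the second. In the other direction, the Ramsey property excludes mad families \cite{scto,hlz}, and Raghavan asked whether $\mathfrak h\leq\acl$ (see \cite[Problem 73]{guka}). Since $\mathfrak h\leq\min\{\mathfrak b,\mathfrak s\}$, and $\min\{\mathfrak b,\mathfrak s\}$ is the cardinal invariant of Ramsey's theorem \cite[Theorem 3.5]{blass}, one might expect that the two kinds of reals together are enough. They are not.

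\begin{theorem}\label{main}
There is a ccc forcing extension of $L$ in which
$$
\add(\mathcal M)=\mathfrak b=\mathfrak s=2^{\aleph_0}=\aleph_2,
$$
there is a (lightface) $\Pi^1_1$ mad family, and $\acl=\aleph_1$.
\end{theorem}

We use the theorem of T\"ornquist \cite{to13} that a $\Pi^1_1$ mad family exists as soon as a $\Sigma^1_2$ one does, together with the following criterion.

A \emph{questionnaire} of length $\lambda$, where $0<\lambda\leq\omega_1$, is a sequence $Q=\langle Q_\xi:\xi<\lambda\rangle$ of Borel functions $Q_\xi:2^\xi\to\mathcal P(\omega)$. We think of $Q_\xi(u\res\xi)$ as the set we ask about after receiving the answers $u\res\xi$. For a binary sequence $u$ of length greater than $\xi$, put
$$
Q_\xi[u]=\begin{cases}Q_\xi(u\res\xi)&\text{if }u(\xi)=1,\\ \omega\setminus Q_\xi(u\res\xi)&\text{if }u(\xi)=0.\end{cases}
$$
The \emph{answer} of an ultrafilter $U$ on $\omega$ is the unique $u\in2^\lambda$ such that $Q_\xi[u]\in U$ for all $\xi$. We say that $Q$ \emph{finds} $x\in\pinf$ if $x=Q_\xi[u]$ for some $\xi$ and the answer $u$ of some nonprincipal ultrafilter. A family of sets is \emph{centered} if all its finite intersections are infinite.

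\begin{lemma}\label{criterion}
Suppose that $\omega_1^L=\omega_1$ and that every $x\in\pinf$ is found by a questionnaire of countable length coded in $L$. Then there is a $\Sigma^1_2$ mad family which is a union of $\aleph_1$ closed subsets of $\pinf$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $\mu<\omega_1$, let $B\subseteq2^\mu$ be Borel, and let $R_n:B\to\pinf$ be Borel functions with $R_{n+1}(u)\subseteq R_n(u)$. By \cite[13.7 and 15.2]{kechris} there is a Borel $g:B\to\omega^\omega$ such that
$$
C=\{(u,\langle R_n(u):n\in\omega\rangle,g(u)):u\in B\}
$$
is closed in $2^\mu\times\mathcal P(\omega)^\omega\times\omega^\omega$. Define $a(u)=\{a_0<a_1<\cdots\}$ by letting $a_n$ be the least element of $R_n(u)$ above $2^n$, above $g(u)(n)$, and above all earlier $a_i$. Then $a$ is Borel and $a(u)\subseteq^*R_n(u)$ for all $n$. Moreover, the range of $a$ is closed in $\pinf$. For if $a(u_k)\to x\in\pinf$, then $g(u_k)(n)$ is bounded in $k$ for each $n$, so the corresponding points of $C$ have a convergent subsequence, and $a(u)$ depends continuously on the point of $C$.

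Let $\langle Q^\alpha:\alpha<\omega_1\rangle$ list the countable questionnaires coded in $L$, in the $<_L$-order of their codes. We build a questionnaire $S$ of length $\omega_1$ in $\omega_1$ steps. At step $\alpha$, we first append a copy of $Q^\alpha$ to what has been built so far; the questions in this copy depend only on the answers given within the copy. Let $\mu_\alpha$ be the resulting length, and let
$$
B_\alpha=\{u\in2^{\mu_\alpha}:\{S_\xi[u]:\xi<\mu_\alpha\}\text{ is centered and }(\forall\beta<\alpha)\ u(\mu_\beta)=0\}.
$$
Enumerate $\mu_\alpha$ by $\omega$, and let $R_n(u)$ be the intersection of the first $n$ of the sets $S_\xi[u]$. The observation gives a Borel $a^\alpha:B_\alpha\to\pinf$ with closed range such that $a^\alpha(u)\subseteq^*S_\xi[u]$ for all $\xi<\mu_\alpha$. We end step $\alpha$ with one more question: $S_{\mu_\alpha}(u)=a^\alpha(u)$ if $u\in B_\alpha$, and $S_{\mu_\alpha}(u)=\emptyset$ otherwise. Define
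$$
\mathcal A=\{a^\alpha(u):\alpha<\omega_1,\ u\in B_\alpha\}.
$$

We carry out this recursion in $L$, on codes, always taking $<_L$-least choices. All the requirements on the codes, such as the displayed equation for the closed set $C$, are $\Pi^1_1$, so they remain true in $V$. The sequence of codes is $\Sigma_1$ over $L_{\omega_1}$ without parameters, and hence $\mathcal A$ is $\Sigma^1_2$.

To check almost disjointness, let $u\in B_\alpha$ and $v\in B_\beta$, where $\alpha\leq\beta$ and $u\neq v$. If $v$ does not extend $u$, let $\xi$ be the first place where they differ. Then $S_\xi[u]$ and $S_\xi[v]$ are complementary, and they almost contain $a^\alpha(u)$ and $a^\beta(v)$, respectively. If $v$ extends $u$, then $\alpha<\beta$ and $v(\mu_\alpha)=0$, so $a^\beta(v)\subseteq^*S_{\mu_\alpha}[v]=\omega\setminus a^\alpha(u)$.

To check maximality, let $x\in\pinf$ be found by $Q^\alpha$, as witnessed by $U$, and let $u$ be the answer of $U$ to $S$. Thus $x=S_\xi[u]\in U$ for some $\xi<\mu_\alpha$. If $u(\mu_\beta)=0$ for all $\beta<\alpha$, then $u\res\mu_\alpha\in B_\alpha$ and $a^\alpha(u\res\mu_\alpha)\subseteq^*x$. Otherwise, let $\beta$ be least with $u(\mu_\beta)=1$. Then $u\res\mu_\beta\in B_\beta$ and $a^\beta(u\res\mu_\beta)\in U$, so this member of $\mathcal A$ has infinite intersection with $x$. Finally, $\mathcal A$ is infinite, since it is maximal and its members have density zero.
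\end{proof}

If $\mathfrak s>\aleph_1$, some infinite sets $x$ are split by no constructible set, and all nonprincipal ultrafilters containing such an $x$ give the same answers to constructible questions. We will arrange that these answers spell out a Cohen real, which supplies new questions. If the answers to these are again forced, they spell out Cohen reals from later in the iteration, and so on. After countably many rounds we will have caught up with $x$, and can obtain any answer we like.

\begin{proof}[Proof of Theorem \ref{main}]
We first fix some objects in $L$. For $0<\xi<\omega_1$, let $\langle\xi(n):n\in\omega\rangle$ be increasing and cofinal in $\xi$ if $\xi$ is a limit, and constantly $\xi-1$ otherwise. For $\delta<\omega_2$, let $\langle A_{\delta,\alpha}:\alpha<\omega_1\rangle$ be a continuous $\subseteq$-increasing sequence of countable sets with union $\delta$. For $\omega\leq\alpha<\omega_1$, let $h(\alpha)$ be least such that $\alpha$ is countable in $L_{h(\alpha)}$, let $r_\alpha\in\omega^\omega$ meet all dense subsets of $\omega^{<\omega}$ that lie in $L_{h(\alpha)}$, and let
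$$
K_\alpha=(\omega+1)^{h(\alpha)\times\omega}.
$$
This is a compact metrizable zero-dimensional space. Its clopen sets have finite descriptions, and we identify them across models. Let $\langle k^\alpha_j:j\in\omega\rangle$ enumerate the dense set of points which take the value $\omega$ at all but finitely many places.

A sequence $c$ of elements of $\omega^\omega$, of length $\lh(c)=\xi\leq h(\alpha)$, is identified with the point of $K_\alpha$ whose value at $(\zeta,n)$ is $c(\zeta)(n)$ if $\zeta<\xi$, and $\omega$ otherwise. To such a $c$ we associate the sequence $\pi^\alpha_c:\omega\to K_\alpha$ given by
$$
\pi^\alpha_c(n)=\begin{cases}k^\alpha_{r_\alpha(n)}&\text{if }\xi=0,\\ k^\alpha_{c(\xi(n))(n)}&\text{if }\xi>0.\end{cases}
$$
For all other $v\in K_\alpha$ we let $\pi^\alpha_v=\pi^\alpha_\emptyset$. Then $v\mapsto\pi^\alpha_v$ is Borel. Also, for $\zeta\leq\lh(c)$, let
$$
E(c,\zeta)=\{c\res\eta:\zeta<\eta\leq\lh(c)\}.
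$$
Since $\eta\mapsto c\res\eta$ is continuous, $E(c,\zeta)$ is a compact subset of $K_\alpha$.

For a filter $F$ on $\omega$ containing the cofinite sets, $\mathbb L(F)$ denotes Laver forcing relative to $F$. Its conditions are the trees $T\subseteq\omega^{<\omega}$ with a stem such that $\{n:t^\frown n\in T\}\in F$ for all $t\in T$ extending the stem. Conditions with the same stem are compatible, and $\mathbb L(F)$ is $\sigma$-centered. The generic real is dominating, and its range is almost contained in every element of $F$. A set is \emph{$F$-positive} if it meets every element of $F$. Let $\mathbb C$ be the poset of finite partial functions from $\omega_1\times\omega$ to $\omega$.

We force over $L$ with a finite support iteration $\langle\mathbb P_\delta:\delta\leq\omega_2\rangle$ in which
$$
\mathbb P_{\delta+1}=\mathbb P_\delta*\mathbb C*\mathbb L(\dot F_\delta).
$$
Write $G_\delta$ for the generic filter on $\mathbb P_\delta$, and $V_\delta=L[G_\delta]$. Let $D_\delta:\omega_1\times\omega\to\omega$ be the function added by $\mathbb C$ at stage $\delta$, and let $d^\alpha_\delta(n)=D_\delta(\alpha,n)$. By the usual counting of names, CH holds in $V_\delta$ for $\delta<\omega_2$.

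The filter $F_\delta$ is defined in $V_\delta[D_\delta]$, but will be generated by sets from $V_\delta$. Fix in $V_\delta$ an enumeration $\langle f_\alpha:\alpha<\omega_1\rangle$ of $\omega^\omega\cap V_\delta$. We define a continuous increasing sequence of countable centered families $\mathcal F_\alpha\subseteq\mathcal P(\omega)\cap V_\delta$, $\alpha<\omega_1$, starting with the cofinite sets. At step $\alpha$, let $e$ list the reals $d^\alpha_\gamma$, $\gamma\in A_{\delta,\alpha}\cup\{\delta\}$, in the increasing order of $\gamma$. If $\alpha$ is finite or $\lh(e)>h(\alpha)$, let $\mathcal G_\alpha=\emptyset$. Otherwise let $\mathcal G_\alpha$ consist of all sets
$$
\{n:\pi^\alpha_{e\res\xi}(f_\beta(n))\in W\},
$$
where $\xi<\lh(e)$, $W\supseteq E(e,\xi)$ is clopen in $K_\alpha$, and $\beta<\alpha$ is such that $\{n:f_\beta(n)>m\}\in\mathcal F_\alpha$ for all $m$. Each of these sets lies in $V_\delta$, because $e\res\xi$ does. To obtain $\mathcal F_{\alpha+1}$, we first add $\mathcal G_\alpha$ to $\mathcal F_\alpha$, provided that the union is centered. We then add $f_\alpha^{-1}\{0\}$ if this keeps the family centered, and its complement if not. In the end, $U_\delta=\bigcup_{\alpha<\omega_1}\mathcal F_\alpha$ is an ultrafilter of the Boolean algebra $\mathcal P(\omega)\cap V_\delta$, and we let $F_\delta$ be the filter it generates in $V_\delta[D_\delta]$.

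This defines the iteration. It is ccc, and stage $\delta$ adds a Cohen real, a dominating real and an unsplit real over $V_\delta$. So $\cov(\mathcal M)=\mathfrak b=\mathfrak s=2^{\aleph_0}=\aleph_2$ in $V_{\omega_2}$, and therefore $\add(\mathcal M)=\aleph_2$. Also, $\acl\geq\aleph_1$, since no mad family is analytic \cite{mathias}. By Lemma \ref{criterion} and \cite{to13}, it remains to show that every $x\in\pinf\cap V_{\omega_2}$ is found by a countable questionnaire coded in $L$.

In $L$, let $\chi$ be a large regular cardinal, and let $N\prec L_\chi$ be countable and contain the objects fixed above, the iteration, and the sequences of names used to define it. By the ccc, $N[G_\delta]\prec L_\chi[G_\delta]$ and $N[G_\delta]\cap L=N$ for $\delta\in N\cap\omega_2$. Let $\alpha=N\cap\omega_1$. The transitive collapse of $N$ is some $L_\theta$ in which $\alpha$ is uncountable, so $\theta<h(\alpha)$. From now on $\alpha$ is fixed, and we write $K$, $k_j$, $\pi_c$ and $d_\gamma$ for $K_\alpha$, $k^\alpha_j$, $\pi^\alpha_c$ and $d^\alpha_\gamma$. For $\delta\in N\cap\omega_2$ we have $A_{\delta,\alpha}=N\cap\delta$. Let $\bar\delta<h(\alpha)$ be the order type of this set, and let $c_\delta$ be the sequence of length $\bar\delta$ which lists the reals $d_\gamma$, $\gamma\in N\cap\delta$, in the increasing order of $\gamma$. These sequences extend one another, and $c_{\delta+1}$ is the sequence $e$ used at step $\alpha$ of the construction of $U_\delta$.

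A \emph{target for $\delta$} is a finite family $\langle(\xi_i,W_i):i\in I\rangle$, $I\subseteq\omega$, such that $\xi_i\leq\bar\delta$, $W_i\subseteq K$ is clopen,
$$
W_i\supseteq E(c_\delta,\xi_i),\qquad\text{and}\qquad\bigcap_{i\in I}W_i\neq\emptyset.
$$
A partial function $y$ from $I$ to $\omega$ \emph{hits at} $i\in\dom(y)$ if $\pi_{c_\delta\res\xi_i}(y(i))\in W_i$. A set $Y\subseteq\omega^I$ is \emph{large} if for each $m$ it has an element all of whose values exceed $m$.

\begin{claim}
Let $\delta\in N\cap\omega_2$, and let $\langle(\xi_i,W_i):i\in I\rangle$ be a target for $\delta$. Then every large $Y\subseteq\omega^I$ in $N[G_\delta]$ has an element which hits at all $i\in I$.
\end{claim}

We prove this by induction on $\delta$. Given a target for $\delta$, we always fix $j$ with $k_j\in\bigcap_iW_i$, and we call $i$ \emph{new} if $\xi_i=\bar\delta$ and \emph{old} otherwise.

If $\delta=0$, then all indices are new. The set of $s\in\omega^{<\omega}$ for which there is $y\in Y$ with $s(y(i))=j$ for all $i$ is dense and lies in $L_\theta$. So $r_\alpha$ meets it, as required.

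Suppose that $\delta$ is a limit and that the Claim fails for $Y$. We choose $\varepsilon\in N\cap\delta$ with $\xi_i\leq\bar\varepsilon$ for all old $i$, a name $\dot Y\in N$ for $Y$, and $p\in G_\delta$ forcing that no element of $\dot Y$ hits at all indices. If $\cf(\delta)=\omega$, then $N\cap\delta$ is cofinal in $\delta$, and we arrange that $p\in\mathbb P_\varepsilon$. If $\cf(\delta)=\omega_1$, we arrange instead, by elementarity, that $\dot Y$ is a $\mathbb P_\varepsilon$-name. The set
$$
Y^*=\{y\in\omega^I:(\exists q\in\mathbb P_\delta)\ (q\res\varepsilon\in G_\varepsilon\wedge q\Vdash y\in\dot Y)\}
$$
contains $Y$ and lies in $N[G_\varepsilon]$, and the old indices form a target for $\varepsilon$. Apply the inductive hypothesis to the restrictions to the old indices of those elements of $Y^*$ whose values all exceed a given number. This gives $y\in Y^*$ which hits at the old indices, with values so large that for each new $i$, the $\bar\delta(y(i))$th element $\gamma_i$ of $N\cap\delta$ is above $\varepsilon$ and outside the support of $p$.

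If $\cf(\delta)=\omega$, let $q\in N$ witness that $y\in Y^*$. The $\mathbb C$-coordinates of $q$ are then forced to have their domains in $\alpha\times\omega$. If $\cf(\delta)=\omega_1$, then $Y^*=Y$, and we let $q=p$. In either case, the $\mathbb C$-coordinate of $q$ at $\gamma_i$ does not mention $d_{\gamma_i}$. So we can extend $q$, without changing $q\res\varepsilon$, to a condition $q'$ forcing $d_{\gamma_i}(y(i))=j$ for all new $i$. Any $\mathbb P_\delta$-generic filter which contains $G_\varepsilon\cup\{q'\}$ also contains $p$, puts $y$ in $\dot Y$, and makes $y$ hit at all indices. This is a contradiction.

Now assume the Claim for $\delta\in N$; we prove it for $\delta+1$. Work in $V_\delta[D_\delta]$, and write $N'=N[G_\delta][D_\delta]$, $U=U_\delta$ and $F=F_\delta$. We first show that
\begin{equation}\label{added}
\mathcal G_\alpha\subseteq U.
\end{equation}
By elementarity, $\{f_\beta:\beta<\alpha\}=\omega^\omega\cap N[G_\delta]$ and $\mathcal F_\alpha\subseteq N'\cap V_\delta=N[G_\delta]$. Hence $\mathcal F_\alpha=U\cap N[G_\delta]$. Let $B\in\mathcal F_\alpha$, and take finitely many members of $\mathcal G_\alpha$, given by $(\xi_i,W_i,\beta_i)$, $i\in I$. Every $W_i$ contains the point $c_{\delta+1}$, so the pairs $(\xi_i,W_i)$ form a target for $\delta$. The set $\{\langle f_{\beta_i}(n):i\in I\rangle:n\in B\}$ is large and lies in $N[G_\delta]$. By the inductive hypothesis, some $n\in B$ belongs to all of our members of $\mathcal G_\alpha$. As $\mathcal F_\alpha$ contains the cofinite sets and is closed under intersections, $\mathcal F_\alpha\cup\mathcal G_\alpha$ is centered, and \eqref{added} follows.

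Fix a target $\langle(\xi_i,W_i):i\in I\rangle$ for $\delta+1$. We next show the following.
\begin{equation}\label{positive}
\parbox{0.85\textwidth}{Let $J\subseteq I$, and let $g\in N'$ be a partial function from $\omega$ to $\omega^J$ such that for each $m$, the set $Z_m$ of $n\in\dom(g)$ for which all values of $g(n)$ exceed $m$ is $F$-positive. Then every $B\in F$ contains an $n\in\dom(g)$ such that $g(n)$ hits at all $i\in J$.}
\end{equation}
We may assume that $J\neq\emptyset$ and $B\in U$. Let $\dot g\in N[G_\delta]$ be a $\mathbb C$-name for $g$. Suppose that for some $m$, there is no $n\in B\cap Z_m$ such that $g(n)$ hits at the old indices in $J$. Since $B$, $c_\delta$ and the $W_i$ belong to $V_\delta$, this is forced over $V_\delta$ by some finite $r\subseteq D_\delta$. Let $p=r\res(\alpha\times\omega)\in N$, and let
$$
O_n=\{y\in\omega^J:(\exists q\leq p)\ q\Vdash\dot g(n)=y\}.
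$$
In $N[G_\delta]$, choose $f:\omega\to\omega^J$ as follows: $f(n)$ is an element $y$ of $O_n$ which maximizes $\min\{n,\min y\}$, and $f(n)$ is constantly $0$ if $O_n=\emptyset$. For each $l$, the set $\{n:\min f(n)>l\}$ contains all $n>l$ in $Z_l$. So it is an $F$-positive set in $V_\delta$, which means that it is in $U$. Applying \eqref{added} to the coordinates of $f$, we find $n\in B$ such that $\min f(n)>m$ and $f(n)$ hits at the old indices in $J$. By elementarity, some $q\leq p$ in $N$ forces $\dot g(n)=f(n)$. Since $\dom(q)\subseteq\alpha\times\omega$, the conditions $q$ and $r$ are compatible, contradicting the choice of $r$.

Thus the set of those $g(n)$, $n\in B\cap\dom(g)$, which hit at the old indices in $J$ is large. It lies in $V_\delta[D_\delta\res(\alpha\times\omega)]$, since all reals of $N'$ do, and $d_\delta$ is Cohen generic over this model. So it has an element $y$ with $d_\delta(y(i))=j$ for all new $i\in J$. For these $i$ we have $\pi_{c_{\delta+1}}(y(i))=k_j\in W_i$. This proves \eqref{positive}.

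We now pass to the extension by $\mathbb L(F)$. Given a large $Y\in N[G_{\delta+1}]$, there is a sequence $\langle\dot y_m:m\in\omega\rangle\in N'$ of $\mathbb L(F)$-names, whose interpretations lie in $Y$, such that $\dot y_m$ is forced to be an element of $\omega^I$ with all values above $m$. It suffices to show that every condition has an extension forcing some $\dot y_m$ to hit at all indices.

Fix $m$ for the moment. Say that $s\in\omega^{<\omega}$ \emph{favours} $y$ if no condition with stem $s$ forces $\dot y_m\neq y$. Let $\rk(s)=0$ if $s$ favours some $y$, and otherwise let $\rk(s)$ be the least $\nu$ such that $\{n:\rk(s^\frown n)<\nu\}$ is $F$-positive. Every $s$ has a rank. Indeed, if $t$ has none, then the set of $n$ such that $t^\frown n$ has none is in $F$. So if $s$ had no rank, there would be a condition with stem $s$ in which no node extending $s$ has a rank. But the stem of an extension deciding $\dot y_m$ has rank $0$.

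By recursion on $\rk(s)$ we define a partial function $y^m_s$ from $I$ to $\omega$, with all values above $m$. If $\rk(s)=0$, let $y^m_s$ be some $y$ favoured by $s$. Otherwise, treating one coordinate at a time, shrink $\{n:\rk(s^\frown n)<\rk(s)\}$ to an $F$-positive set $Z$ such that $\dom(y^m_{s^\frown n})$ is the same for all $n\in Z$, and such that for each $i$ in this domain, the function $n\mapsto y^m_{s^\frown n}(i)$ on $Z$ is either constant or has no $F$-positive fibre. Let $y^m_s$ consist of the constant coordinates, with their values. These choices do not refer to the target, so we can make them in $N'$, simultaneously for all $m$ and $s$. We now have:
\begin{equation}\label{rank}
\parbox{0.85\textwidth}{If $T\in\mathbb L(F)$ has stem $s$, then some extension of $T$ forces $\dot y_m=y$, for some $y\supseteq y^m_s$ which hits at all $i\in I\setminus\dom(y^m_s)$.}
\end{equation}
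If $\rk(s)=0$, this holds because $s$ favours $y^m_s$. If $\rk(s)>0$, let $Z$ be as above, and let $J$ be the set of nonconstant coordinates. The function $g(n)=y^m_{s^\frown n}\res J$, $n\in Z$, satisfies the hypothesis of \eqref{positive}. So there is $n\in Z$ such that $s^\frown n\in T$ and $y^m_{s^\frown n}$ hits at all $i\in J$. Now \eqref{rank} follows by induction on the rank, applied to the part of $T$ through $s^\frown n$.

Finally, let $T$ be any condition, with stem $s$. Choose $J\subseteq I$ such that $\dom(y^m_s)=J$ for infinitely many $m$, and let $m_0<m_1<\cdots$ list these $m$. By \eqref{positive}, applied to $g(n)=y^{m_n}_s$, there is an $m$ such that $y^m_s$ hits at every index in its domain. By \eqref{rank}, some extension of $T$ forces that $\dot y_m$ hits at all indices. This completes the proof of the Claim.

\medskip

Let $x\in\pinf\cap V_{\omega_2}$. Choose $\delta<\omega_2$ with $x\in V_\delta$, and choose $N$ as above so that $\delta\in N$ and $x\in N[G_\delta]$. Let $z\in K$ take the value $0$ at $(0,n)$ for $n\in x$, and the value $\omega$ everywhere else. Consider the family consisting of $x$ and the sets
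$$
\{n:\pi_{c_\delta\res\xi}(n)\in W\},\qquad\xi\leq\bar\delta,\quad W\supseteq\{z\}\cup E(c_\delta,\xi)\text{ clopen}.
$$
Finitely many such pairs $(\xi,W)$ form a target for $\delta$. The Claim, applied to the constant tuples with value in a tail of $x$, shows that the family is centered. Let $U^*$ be a nonprincipal ultrafilter containing it. Since a compact subset of $K$ is the intersection of its clopen supersets,
\begin{equation}\label{limit}
\lim_{n\to U^*}\pi_{c_\delta\res\xi}(n)\in\{z\}\cup\{c_\delta\res\eta:\xi<\eta\leq\bar\delta\}\qquad\text{for all }\xi\leq\bar\delta.
\end{equation}

Consider the following questionnaire. It has $h(\alpha)$ rounds, in the course of which it computes points $v_\nu\in K$, $\nu\leq h(\alpha)$, from the answers. Let $v_0$ be the point corresponding to the empty sequence, and at limit $\nu$ let $v_\nu$ be the coordinatewise lower limit of the earlier points. In round $\nu$, ask about the sets $\{n:\pi_{v_\nu}(n)\in W\}$ for all clopen $W\subseteq K$, in a fixed order of type $\omega$. Let $v_{\nu+1}$ be the point whose clopen neighbourhoods are exactly those $W$ for which the answer was $1$, or $v_0$ if there is no such point. End the round by asking about the set $\{n:v_{\nu+1}(0,n)=0\}$. Every question is a Borel function of the earlier answers, and the questionnaire is countable and coded in $L$.

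For the answer of $U^*$ we have $v_{\nu+1}=\lim_{n\to U^*}\pi_{v_\nu}(n)$. If $v_{\nu+1}\neq z$ for all $\nu<h(\alpha)$, then \eqref{limit} gives, by induction, a strictly increasing continuous sequence of ordinals $\eta_\nu\leq\bar\delta$, $\nu\leq h(\alpha)$, with $v_\nu=c_\delta\res\eta_\nu$. This is impossible, since $\bar\delta<h(\alpha)$. So $v_{\nu+1}=z$ for some $\nu$, and the last question of round $\nu$ is $x$ itself. As $x\in U^*$, the questionnaire finds $x$.
\end{proof}

\begin{remark}
In the model of Theorem \ref{main}, all $\boldsymbol\Sigma^1_2$ sets have the Baire property, since $\add(\mathcal M)>\aleph_1$. By \cite[Theorem 3.5]{blass}, for each real $a$ there is an infinite set which is almost homogeneous for every colouring $[\omega]^2\to2$ in $L[a]$. Nevertheless, some $\boldsymbol\Delta^1_2$ set is not Ramsey. For otherwise all $\boldsymbol\Sigma^1_2$ sets would be Ramsey, by Ihoda and Shelah \cite{ihsh}, and there would be no $\boldsymbol\Sigma^1_2$ mad family, by \cite[Theorem 1.1]{hlz}.
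\end{remark}

\begin{remark}
Several ingredients of the proof have earlier sources. Mad families built from closed sets coded in $L$ come from \cite{brkh}, and were developed further in \cite{rash} and \cite{brra}. Making sets almost disjoint by placing them along different branches of a tree of decisions is a device of Shelah \cite{sh11}. Asking an ultrafilter about sets constructed from its own earlier answers is the idea behind the models $L[r][D^s]$ of \cite{ihsh}. Adding $\aleph_1$ Cohen reals before choosing the next forcing goes back to \cite{sh84}. The rank argument is a version of that of Baumgartner and Dordal \cite{bado}, which Brendle and Hru\v s\'ak \cite{brhr} used for the forcings $\mathbb L(F)$.
\end{remark}

\begin{remark}
Brendle and Raghavan \cite{brra} proved the consistency of $\mathfrak b<\acl$, so by Theorem \ref{main} neither of $\acl$ and $\min\{\mathfrak b,\mathfrak s\}$ is provably bounded by the other. Our construction uses CH at the intermediate stages, and we do not know whether a $\Pi^1_1$ mad family is consistent with $\min\{\mathfrak b,\mathfrak s\}>\aleph_2$.
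\end{remark}

\end{document}
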